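\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\dod}{\overset{d}{\to}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ren}{\mathcal{U}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On the number of empty boxes in the Bernoulli sieve:\\ a short proof of the limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $L_n$ count the empty boxes that precede the last
occupied one when $n$ balls are thrown into a Bernoulli sieve with
factor $W$. Iksanov proved geometric, normal and stable limit laws
for $L_n$ in the case $\me|\log(1-W)|=\infty$. We derive all of them
from one elementary inequality for the recurrence satisfied by the
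characteristic function of $L_n$. The proof uses no poissonization,
no martingale central limit theorem and no functional limit theorem.
It also removes the non-lattice assumption and settles the two
boundary cases that Iksanov left open.
\end{abstract}

\section{Introduction}

Take independent copies $W_1,W_2,\ldots$ of a $(0,1)$-valued random
variable $W$, and cut the unit interval at the points $T_0:=1$ and
$T_k:=W_1\cdots W_k$, $k\in\mn$. The interval $(T_k,T_{k-1}]$ is box
number $k$. The balls are independent uniform points
$U_1,\ldots,U_n$ of $[0,1]$, independent of $(W_k)$. This occupancy
scheme is Gnedin's {\it Bernoulli sieve} \cite{Gne}. We study the
number $L_n$ of empty boxes whose index is smaller than that of the
last occupied box. Write
$$\xi:=|\log W|,\quad \eta:=|\log(1-W)|,\quad \mu:=\me\xi,\quad
\nu:=\me\eta,\quad G(x):=\mmp\{\eta>x\}.$$
The behavior of $L_n$ depends on which of the two means are finite.

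\noindent {\sc Case $\nu<\infty$}: No normalization is needed. The
limit laws are described in \cite{GINR} and in the survey
\cite{GIM}.

\noindent {\sc Case $\mu=\nu=\infty$}: If the tail of $\eta$
dominates that of $\xi$, then $L_n$ grows; regularly varying tails
are treated in \cite{Iks1}. Comparable tails give a geometric limit
(Theorem 1.1 in \cite{Iks2}).

\noindent {\sc Case $\mu<\infty$ and $\nu=\infty$}: Normal and
stable limits appear after centering and scaling (Theorem 1.2 in
\cite{Iks2}).

Our purpose is to give short proofs of both theorems of \cite{Iks2}.
Below, ${\rm geom}(a)$ is a random variable taking the value
$m\in\mn_0$ with probability $a(1-a)^m$, and $\mathcal{N}(0,1)$ is a
standard normal variable.

\begin{thm}\label{geo}
If $\mu=\infty$ and
\begin{equation}\label{ratio}
\lim_{n\to\infty}\frac{\me W^n}{\me(1-W)^n}=c\in(0,\infty),
\end{equation}
then $L_n\dod{\rm geom}((c+1)^{-1})$. Condition \eqref{ratio} may be
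replaced by
\begin{equation}\label{tails}
\lim_{x\downarrow0}\frac{\mmp\{1-W\leq x\}}{\mmp\{W\leq x\}}=c\in(0,\infty).
\end{equation}
\end{thm}

The second theorem assumes one of the following, where
$\widetilde\ell$ is slowly varying at $\infty$:
\begin{itemize}
\item[(a)] $\me\xi^2<\infty$;
\item[(b)] $\me\xi^2=\infty$ and $\me\xi^21_{\{\xi\leq x\}}\sim\widetilde\ell(x)$, $x\to\infty$;
\item[(c)] $\mmp\{\xi>x\}\sim x^{-\alpha}\widetilde\ell(x)$, $x\to\infty$, for some $\alpha\in(1,2)$.
\end{itemize}
Put $\alpha:=2$ in (a) and (b), and $\widetilde\ell(x):=\me\xi^2$ in
(a). Let $c(x)\to\infty$ satisfy
$x\widetilde\ell(c(x))/c^\alpha(x)\to1$. Then $c(x)\sim
x^{1/\alpha}\ell^\ast(x)$ with $\ell^\ast$ slowly varying, and we
set
$$Q(x):=\frac{G(x)c^2(x)}{x}\ \sim\ G(x)x^{2/\alpha-1}(\ell^\ast(x))^2.$$
Let $Z$ be a random variable with $\me e^{\ii sZ}=\exp(\kappa
s^\alpha)$ for $s>0$, where
$$\kappa:=-1/2\ \ \text{if}\ \alpha=2,\qquad
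\kappa:=-\Gamma(1-\alpha)e^{\ii\pi\alpha/2}\ \ \text{if}\ \alpha<2.$$
Thus $Z$ is standard normal or spectrally negative stable. Finally,
put
$$\psi(s):=\me e^{-s(1-W)},\qquad
b_n:=\frac1\mu\int_1^n\frac{\psi(s)}{s}\,\dd s,\qquad
b_n':=\frac1\mu\int_0^{\log n}G(x)\,\dd x.$$

\begin{thm}\label{main}
Let $\nu=\infty$, and let one of {\rm (a), (b), (c)} hold.

\noindent {\rm (I)} If $Q(x)\to0$, which is automatic under {\rm
(a)}, then
$$\frac{L_n-b_n}{\sqrt{b_n}}\ \dod\ \mathcal{N}(0,1).$$

\noindent {\rm (II)} Let $G$ be regularly varying of index $-\beta$,
where $\beta\in[0,2/\alpha-1]$. If $Q(x)\to\infty$, which is
automatic for $\beta<2/\alpha-1$, then
$$\frac{L_n-b_n}{\mu^{-1-1/\alpha}c(\log n)\psi(n)}\ \dod\ (1-\alpha\beta)^{-1/\alpha}Z.$$

\noindent Both assertions remain true with $b_n'$ instead of $b_n$.
\end{thm}

\begin{rem}
Part (I) comprises cases (a), (b1) and (c1) of Theorem 1.2 in
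\cite{Iks2}, and part (II) comprises cases (b2) and (c2). The limit
in (c2) is written there as the integral of $v^{-\beta}$ over
$[0,1]$ against a L\'evy process whose value at time one is $Z$. The
two laws agree, because the characteristic exponent of that integral
is $\int_0^1\kappa(sv^{-\beta})^\alpha\dd v=\kappa
s^\alpha/(1-\alpha\beta)$. Unlike \cite{Iks2}, we allow $\xi$ to be
lattice.
\end{rem}

In \cite{Iks2} Theorem \ref{geo} is proved by induction over all
moments. For Theorem \ref{main} the sieve is poissonized and
approximated by the sum of a martingale and a renewal shot noise.
These are handled by a martingale central limit theorem and by a
functional limit theorem in the $M_1$ topology, and the result is
then depoissonized. Iksanov, Marynych and Vatutin \cite{IMV} obtain
finite-dimensional convergence and admit lattice laws. They also
poissonize, and they need $G$ to be regularly varying even in part
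(I). The splitting into a martingale and a shot noise is developed
in general form in \cite{IMM}. For the number of {\it occupied}
boxes, poissonization was avoided in \cite{AIM}, where the limits
come from functional limit theorems for perturbed random walks.

We instead write down an explicit approximate solution of the
recurrence for $\me e^{\ii\theta L_n}$ and add up the errors. Only
classical facts are quoted. Theorem \ref{geo} uses Blackwell's
theorem. Theorem \ref{main} uses the moments of $\xi$ and the
expansion of its characteristic function at zero under (a)--(c),
together with basic properties of regular variation.

Several ideas are borrowed. Proving a limit law by checking that a
candidate characteristic function nearly solves a recurrence is a
principle advocated, for normal limits, by Pittel \cite{Pit}. The
description of $L_n$ through zero decrements of a Markov chain comes
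from \cite{Iks1,Iks2}, and averaging over the last positive state of
that chain comes from \cite{Iks2}. Running the sample against a
renewal process on the logarithmic scale is standard; see
\cite{GINR,PY}. Our contribution is the choice of approximate
solutions and the error estimates.

Section \ref{rec} contains the basic inequality and the proof of
Theorem \ref{geo}. Theorem \ref{main} is proved in Section
\ref{proof}. Section \ref{open} answers two questions from
\cite{Iks2}. The Appendix holds two elementary estimates for the
centering and scaling constants.

\section{A recurrence for the number of zero decrements}\label{rec}

\subsection{Definitions}

The variables $-\log U_i$ are standard exponential. Hence
$$D(y):=\#\{i\leq n:\ -\log U_i>y\},\quad y\geq0,$$
is a pure death process which starts at $n$ and jumps from $j$ to
$j-1$ at rate $j$. We indicate the initial state by writing $\me_n$.
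The random walk $S_k:=-\log T_k$ is independent of $D$, and its
steps are copies of $\xi$.

The number of balls outside the first $k$ boxes is a.s.\
$I_k:=D(S_k)$. The sequence $(I_k)$ is a nonincreasing Markov chain
which is eventually absorbed at $0$, and
$$L_n=\#\{k\geq0:\ I_{k+1}=I_k\geq1\}.$$
From a state $j\geq1$ the chain stays put with probability $h_j$ and
jumps to $0$ with probability $\pi_j$, where
$$h_j:=\me W^j,\qquad \pi_j:=\me(1-W)^j.$$
We put $h_0:=0$. Fix a real $\theta$, and let $z:=e^{\ii\theta}-1$
and $u_n:=\me e^{\ii\theta L_n}$. Conditioning on the first step
gives
\begin{equation}\label{recur}
u_0=1,\qquad (1-zh_n)u_n=\me_nu_{I_1}.
\end{equation}

The letter $C$ denotes finite constants which may change from line
to line and never depend on $n$, $j$ or $\theta$. The renewal
measure $\ren(J):=\sum_{k\geq0}\mmp\{S_k\in J\}$ satisfies
\begin{equation}\label{renewal}
\ren(J)\leq C(1+|J|)
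\end{equation}
for every interval $J$, where $|J|$ is the length. Indeed, if
$|J|\leq1$, restarting the walk on its first visit to $J$ gives
$\ren(J)\leq\ren([0,1])\leq e\sum_{k\geq0}(\me W)^k<\infty$.

\subsection{Main result of the section}

\begin{lemma}\label{compare}
For any complex sequence $(v_j)_{j\geq0}$ with $v_0=1$, define the
residuals $R_j:=\me_jv_{I_1}-(1-zh_j)v_j$, so that $R_0=0$. Then
$$|u_n-v_n|\leq\me_n\sum_{k\geq0}|R_{I_k}|.$$
\end{lemma}
\begin{proof}
By \eqref{recur}, the differences $\Delta_j:=u_j-v_j$ satisfy
$(1-zh_j)\Delta_j=R_j+\me_j\Delta_{I_1}$. Since ${\rm Re}\,z\leq0$,
we have $|1-zh_j|\geq1$, so
$|\Delta_j|\leq|R_j|+\me_j|\Delta_{I_1}|$. Iterate this inequality.
The remainder $\me_n|\Delta_{I_k}|$ vanishes as $k\to\infty$,
because $I_k\leq n$, $I_k=0$ eventually, and $\Delta_0=0$.
\end{proof}

\subsection{Proof of Theorem \ref{geo}}

The characteristic function of ${\rm geom}((c+1)^{-1})$ is
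$v:=(1-cz)^{-1}$. Take $v_j:=v$ for all $j\geq1$. Then
$R_j=(1-v)\pi_j+zvh_j=zv(h_j-c\pi_j)$. If $g_{n,j}$ is the expected
number of visits of $(I_k)$ to $j$, Lemma \ref{compare} gives
\begin{equation}\label{average}
|u_n-v|\leq2\sum_{j=1}^ng_{n,j}\pi_j\,\Big|\frac{h_j}{\pi_j}-c\Big|.
\end{equation}
The weight $g_{n,j}\pi_j$ is the probability that $j$ is the last
positive state, so the weights add up to one. By \eqref{ratio}, the
right-hand side of \eqref{average} tends to zero provided that
$g_{n,j}\to0$ for each fixed $j$.

Let $[\tau,\tau+E)$ be the time interval that $D$ spends at $j$, so
that $g_{n,j}=\me_n\,\ren([\tau,\tau+E))$. Here $E$ is exponential
with rate $j$ and independent of $\tau$, and $\tau\to\infty$ in
probability as $n\to\infty$. Since $\mu=\infty$, Blackwell's theorem
(Section XI.1 in \cite{Fel}) gives $\ren([y,y+x))\to0$ as
$y\to\infty$ for each $x>0$, whether or not $\xi$ is lattice. By
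\eqref{renewal} and dominated convergence, $g_{n,j}\to0$. This
proves the first assertion.

Now assume \eqref{tails}. We have
$$h_n=\int_0^1n(1-x)^{n-1}\mmp\{1-W\leq x\}\,\dd x,\qquad
\pi_n=\int_0^1n(1-x)^{n-1}\mmp\{W\leq x\}\,\dd x.$$
Given $\varepsilon>0$, splitting the integrals at a small
$\delta>0$ yields
$|h_n-c\pi_n|\leq\varepsilon\pi_n+(1+c)(1-\delta)^n$. The last term
is $o(\pi_n)$, since $\pi_n\geq(1-\delta/2)^n\mmp\{W\leq\delta/2\}$
and $\mu=\infty$ makes this probability positive. Hence
\eqref{ratio} holds. \qed

\section{Proof of Theorem \ref{main}}\label{proof}

Throughout this section one of (a), (b), (c) holds. Put
$$\Psi(u):=\me\big(e^{-\ii u\xi}-1+\ii u\xi\big),$$
and note that ${\rm Re}\,\Psi\leq0$ and $|\Psi'|\leq2\mu$. The
classical theory of domains of attraction (Section XVII.5 in
\cite{Fel}, Section 2.6 in \cite{IL}) gives
$$\me\xi^\gamma<\infty\ \ \text{for}\ 0<\gamma<\alpha,\qquad
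\Psi(u)\sim\kappa u^\alpha\widetilde\ell(1/u),\ \ u\downarrow0.$$
As $2-1/\alpha<\alpha$, we can fix $q>\alpha$ with
$\me\xi^{2-1/q}<\infty$.

For $u>0$ let $\rho(u):=|\kappa|^{-1}u\sup_{0<x\leq u}|\Psi(x)|/x$.
This function is positive and continuous, and $\rho(u)/u$ is
nondecreasing. Since $\alpha>1$, Theorem 1.5.3 in \cite{BGT} gives
$\rho(u)\sim u^\alpha\widetilde\ell(1/u)$ as $u\downarrow0$.
Therefore, for $s>0$,
\begin{equation}\label{rho}
\lim_{u\downarrow0}\frac{\Psi(su)}{\rho(u)}=\kappa s^\alpha,\qquad
\lim_{u\downarrow0}\frac{u^q}{\rho(u)}=0,\qquad
\lim_{x\to\infty}x\rho(1/c(x))=1.
\end{equation}

It is convenient to write harmonic sums as integrals. Let
$H_j:=1+\frac12+\ldots+\frac1j$ and $H_0:=0$, and define
$$t:=H_n,\qquad g(y):=h_j\ \ \text{for}\ y\in[H_{j-1},H_j),\qquad
B(y):=\frac1\mu\int_0^yg(x)\,\dd x.$$
The function $g$ is nonincreasing with values in $(0,1)$, and
$\sum_{j=1}^n\phi(h_j)/j=\int_0^t\phi(g(y))\,\dd y$ for every
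$\phi$. By Lemma \ref{const}(i),
\begin{equation}\label{center}
B(t)=b_n+O(1)=b_n'+O(1).
\end{equation}

\medskip
\noindent {\sc Step 1}. We construct the approximate solution. For
$\theta\in(0,1]$ set
$$f_j:=\frac{zh_j+\Psi(\theta h_j/\mu)}{\mu},\qquad
v_n:=\prod_{j=1}^n\Big(1-\frac{f_j}{j}\Big)^{-1}.$$
To motivate this choice, note that one step of the chain multiplies
$v_j$ by roughly $e^{-f_j\xi}$. So \eqref{recur} suggests solving
$\me e^{-f\xi}=1-zh_j$, and $f_j$ is one correction to the first
guess $f=\ii\theta h_j/\mu$.

The properties of $\Psi$ give, for $j,k\geq0$,
\begin{equation}\label{f}
f_0=0,\qquad {\rm Re}\,f_j\leq0,\qquad |v_j|\leq1,\qquad
|f_j-f_k|\leq3\mu^{-1}\theta|h_j-h_k|.
\end{equation}
Put $w_j:=\theta^2h_j+\rho(\theta h_j)$ for $j\geq1$ and $w_0:=0$.
Also put $\omega(\theta):=\me[\xi(1\wedge\theta\xi)]$, which tends
to zero with $\theta$.

\begin{lemma}\label{residual}
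The residuals of $(v_j)$ satisfy
$$|R_j|\leq C\theta\int_0^\infty\mmp\{\xi>x\}\,\me_j|h_{D(x)}-h_j|\,\dd x+C\omega(\theta)w_j.$$
\end{lemma}
\begin{proof}
Fix $j\geq1$ and write $f_j=p+r$ with $p:=\ii\theta h_j/\mu$. The
definition of $f_j$ and \eqref{rho} give
$$1-zh_j=\me e^{-p\xi}-\mu r,\qquad |r|\leq Cw_j.$$
Let $F(x):=\me_jv_{D(x)}$. Since $k(v_{k-1}-v_k)=-f_kv_k$, the
Kolmogorov equation for $D$ reads
$$F'(x)=-\me_j\big[f_{D(x)}v_{D(x)}\big]=-(p+r)F(x)+\delta(x),$$
where $\delta(x):=\me_j[(f_j-f_{D(x)})v_{D(x)}]$. Integrating
$(e^{px}F(x))'$ over $[0,\xi]$ and using $F(0)=v_j$, we obtain
\begin{align*}
R_j&=\me\big[F(\xi)-e^{-p\xi}v_j+r\xi v_j\big]\\
&=\me\int_0^\xi\Big(e^{-p(\xi-x)}\delta(x)+r\big(v_j-e^{-p(\xi-x)}F(x)\big)\Big)\dd x.
\end{align*}
By \eqref{f}, we have $|\delta(x)|\leq
C\theta\,\me_j|h_{D(x)}-h_j|$, $|F|\leq1$ and $|F'|\leq C\theta$.
The number $p$ is purely imaginary with $|p|\leq C\theta$. Hence
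$|v_j-e^{-p(\xi-x)}F(x)|\leq C(1\wedge\theta\xi)$ for $0\leq
x\leq\xi$, and the lemma follows.
\end{proof}

\noindent {\sc Step 2}. We add up the residuals along the chain.

\begin{lemma}\label{estimate}
For all $n\in\mn$ and $\theta\in(0,1]$,
\begin{multline}\label{est}
\Big|\me e^{\ii\theta L_n}-\exp\Big(zB(t)+\frac1\mu\int_0^t\Psi(\theta g(y)/\mu)\,\dd y\Big)\Big|\\
\leq C\theta+C\Big(\int_0^t(\theta g(y))^q\,\dd y\Big)^{1/q}
+C\omega(\theta)\Big(\theta^2B(t)+\int_0^t\rho(\theta g(y))\,\dd y\Big).
\end{multline}
\end{lemma}
\begin{proof}
The exponential in \eqref{est} equals $\prod_{j=1}^ne^{f_j/j}$. If
${\rm Re}\,\zeta\leq0$, the numbers $e^\zeta$ and $(1-\zeta)^{-1}$
lie in the unit disc and differ by at most $2|\zeta|^2$. So this
product differs from $v_n$ by at most $C\theta^2\sum_jj^{-2}\leq
C\theta$. By Lemma \ref{compare}, it remains to sum the two terms of
Lemma \ref{residual} along $(I_k)$.

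For $1\leq m\leq n$ the set $J_m:=\{y\geq0:1\leq D(y)\leq m\}$ is an
interval of mean length $H_m\geq1$, independent of $(S_k)$. Put
$d_m:=w_m-w_{m+1}$ for $m<n$ and $d_n:=w_n$. These numbers are
nonnegative, and $w_{D(y)}=\sum_md_m1_{J_m}(y)$. By \eqref{renewal},
$$\me_n\sum_{k\geq0}w_{I_k}=\sum_{m=1}^nd_m\,\me_n\,\ren(J_m)\leq
C\sum_{m=1}^nd_mH_m=C\sum_{j=1}^n\frac{w_j}{j}.$$
This accounts for the last term of \eqref{est}.

In the same way write $h_{D(y)}=\sum_md_m'1_{J_m}(y)$ with
$d'_m\geq0$, and note that $\sum_md_m'1_{\{y<H_m\}}=g(y)1_{\{y<t\}}$
for $y\geq0$. For fixed $x>0$, the function
$y\mapsto|1_{J_m}(y+x)-1_{J_m}(y)|$ is the indicator of two
intervals, each of length $x\wedge|J_m|$. Use the Markov property of
$D$, then \eqref{renewal}, then H\"older's inequality:
\begin{align*}
\me_n\sum_{k\geq0}\me_{I_k}|h_{D(x)}-h_{D(0)}|
&=\me_n\int_{[0,\infty)}|h_{D(y+x)}-h_{D(y)}|\,\ren(\dd y)\\
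&\leq C\sum_{m=1}^nd_m'(1+x\wedge H_m)=Ch_1+C\int_0^{x\wedge t}g(y)\,\dd y\\
&\leq C+Cx^{1-1/q}\Big(\int_0^tg^q(y)\,\dd y\Big)^{1/q}.
\end{align*}
Multiply by $\theta\,\mmp\{\xi>x\}$ and integrate over $x$. Since
$\me\xi^{2-1/q}<\infty$, this gives the first two terms on the right
of \eqref{est}.
\end{proof}

\noindent {\sc Step 3}. The estimate yields one criterion which
covers all cases.

\begin{lemma}\label{criterion}
Suppose that, as $n\to\infty$ (possibly along a subsequence),
$a_n\to\infty$ and
$$\frac{B(t)}{a_n^2}\to A_1<\infty,\qquad
\mu^{-1-\alpha}\int_0^t\rho(g(y)/a_n)\,\dd y\to A_2<\infty.$$
Then $(L_n-b_n)/a_n\dod A_1^{1/2}\mathcal{N}(0,1)+A_2^{1/\alpha}Z$,
with independent summands. The same holds for $b_n'$.
\end{lemma}
\begin{proof}
Take $\theta=s/a_n$ with $s>0$. Since $0<g(y)/a_n\leq1/a_n$, the
first two relations in \eqref{rho} and $\rho(su)\sim
s^\alpha\rho(u)$ apply to $u=g(y)/a_n$ uniformly in $y$. Thus
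$\int_0^t(\theta g(y))^q\dd y\to0$, and the factor multiplying
$\omega(\theta)$ in \eqref{est} stays bounded. So the right-hand
side of \eqref{est} tends to zero. Moreover,
$$(z-\ii\theta)B(t)\to-A_1s^2/2,\qquad
\frac1\mu\int_0^t\Psi(\theta g(y)/\mu)\,\dd y\to A_2\kappa s^\alpha.$$
Hence $\me e^{\ii s(L_n-B(t))/a_n}\to\exp(-A_1s^2/2+A_2\kappa
s^\alpha)$. Negative $s$ are covered by conjugation. L\'evy's
continuity theorem and \eqref{center} finish the proof.
\end{proof}

\noindent {\sc Step 4}. It remains to compute $A_1$ and $A_2$.

\noindent {\sc Part (I)}. Take $a_n:=\sqrt{B(t)}$. By \eqref{center}
and $\nu=\infty$, we have $a_n\sim\sqrt{b_n}\sim\sqrt{b_n'}\to\infty$.
Clearly $A_1=1$, and we must show that $A_2=0$.

By assumption $G(x)=o(x/c^2(x))$, and $x/c^2(x)$ is regularly
varying of index $1-2/\alpha>-1$. Relation \eqref{center} and
Karamata's theorem (Proposition 1.5.8 in \cite{BGT}) give
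$$B(y)=\mu^{-1}\int_0^yG(x)\,\dd x+O(1)=o\big(y^2/c^2(y)\big).$$
Given $\varepsilon\in(0,1/\mu)$, choose $y_0>0$ such that
$\sqrt{B(y)}\leq\varepsilon y/c(y)$ and $y\rho(1/c(y))\leq2$ for
$y\geq y_0$. Monotonicity gives $yg(y)\leq\mu B(y)$. So for $y_0\leq
y\leq t$ we have $g(y)/a_n\leq\mu\sqrt{B(y)}/y\leq1/c(y)$. As
$\rho(u)/u$ is nondecreasing,
$$\rho\Big(\frac{g(y)}{a_n}\Big)\leq\frac{g(y)}{a_n}\cdot\frac{2c(y)}{y}
\leq\frac{2\varepsilon}{a_n}\cdot\frac{g(y)}{\sqrt{B(y)}}.$$
Since $\int_0^tg(y)B(y)^{-1/2}\dd y=2\mu a_n$, it follows that
$$\int_0^t\rho(g(y)/a_n)\,\dd y\leq y_0\rho(1/a_n)+4\mu\varepsilon.$$
Letting $n\to\infty$ and then $\varepsilon\downarrow0$ gives
$A_2=0$.

\medskip
\noindent {\sc Part (II)}. Take $a_n:=\mu^{-1-1/\alpha}c(\log
n)\psi(n)$. By Lemma \ref{const}(ii), $g(y)\sim G(y)$ and
$a_n\sim\mu^{-1-1/\alpha}c(t)g(t)$. Since
$\alpha\beta\leq2-\alpha<1$, we have $a_n\to\infty$. Karamata's
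theorem gives $B(t)\sim tG(t)/(\mu(1-\beta))$, so that
\begin{equation}\label{A1}
\frac{B(t)}{a_n^2}\ \sim\ \frac{\mu^{1+2/\alpha}}{(1-\beta)Q(t)}.
\end{equation}
Thus $A_1=0$.

By \eqref{rho}, $t\rho(g(t)/a_n)\to\mu^{1+\alpha}$. For $x\in(0,1]$,
the ratio $\rho(g(tx)/a_n)/\rho(g(t)/a_n)$ tends to
$x^{-\alpha\beta}$. Both arguments of $\rho$ are at most $1/a_n$,
and $g$ is positive, bounded and nonincreasing. Potter's bounds
(Theorem 1.5.6 in \cite{BGT}) therefore show that, for large $n$,
this ratio is at most
$$C\big(g(tx)/g(t)\big)^{\alpha+\varepsilon}\leq Cx^{-(\alpha+\varepsilon)(\beta+\varepsilon)},\quad 0<x\leq1.$$
The bound is integrable for small $\varepsilon>0$, and dominated
convergence yields
\begin{equation}\label{A2}
A_2=\int_0^1x^{-\alpha\beta}\,\dd x=\frac1{1-\alpha\beta}.
\end{equation}
Lemma \ref{criterion} now gives both parts of Theorem \ref{main}.
\qed

\section{Answering two questions asked in \cite{Iks2}}\label{open}

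Remark 1.4 in \cite{Iks2} leaves open the cases, called (b3) and
(c3) there, in which $Q$ has a finite positive limit. They are also
reported as open in \cite{IMV,IMM}. An analogous limit is obtained
in \cite{IMM} under an independence assumption that the Bernoulli
sieve does not satisfy.

\begin{thm}
Let {\rm (b)} or {\rm (c)} hold, and let $Q(x)\to d\in(0,\infty)$.
Put $\beta:=2/\alpha-1$. Then
$$\frac{L_n-b_n}{\mu^{-1-1/\alpha}c(\log n)\psi(n)}\ \dod\
\Big(\frac{\mu^{1+2/\alpha}}{(1-\beta)d}\Big)^{1/2}\mathcal{N}(0,1)+(1-\alpha\beta)^{-1/\alpha}Z,$$
with independent summands.
\end{thm}
\begin{proof}
The function $G(x)\sim dx/c^2(x)$ is regularly varying of index
$-\beta$. Nothing else about $G$ was used to derive \eqref{A1} and
\eqref{A2}, so Lemma \ref{criterion} applies.
\end{proof}

Remark 1.5 in \cite{Iks2} conjectures that, when $\mu<\infty$, the
conditions considered so far are also necessary for weak
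convergence. The next result shows that they are not.

\begin{thm}\label{normal}
If {\rm (b)} holds and $\nu=\infty$, then
$(L_n-b_n)/a_n\dod\mathcal{N}(0,1)$ for some constants $a_n$.
\end{thm}
\begin{proof}
The function $a\mapsto B(t)/a^2+\mu^{-3}\int_0^t\rho(g(y)/a)\,\dd y$
decreases continuously from $\infty$ to $0$. Let $a_n$ be the point
where it equals one. Then $a_n\geq\sqrt{B(t)}\to\infty$. Every
subsequence has a further subsequence along which Lemma
\ref{criterion} applies with $A_1+A_2=1$. Since $\alpha=2$, each
such limit is standard normal.
\end{proof}

The tails of $\xi$ and $\eta$ concern opposite ends of $(0,1)$, so
they can be prescribed separately. For large $x$ take
$\mmp\{\xi>x\}=x^{-2}$ and $G(x)=(2+\sin\log\log x)/\log x$, which
is decreasing. Theorem \ref{normal} applies. However, $c^2(x)\sim
x\log x$, so $Q(x)\sim2+\sin\log\log x$ has no limit, and none of
the conditions in \cite{Iks2} holds.

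\section{Appendix}

The following estimates are of a known type. In particular, the
relations for $b_n-b_n'$ and $\psi(n)$ are used in \cite{Iks2}. We
include direct proofs.

\begin{lemma}\label{const}
{\rm (i)} Both $\sum_{j=1}^nh_j/j$ and $\int_1^ns^{-1}\psi(s)\,\dd
s$ differ from $\int_0^{\log n}G(x)\,\dd x$ by at most $2$.

\noindent {\rm (ii)} If $G$ is regularly varying, then
$h_n\sim\psi(n)\sim G(\log n)$ and $g(y)\sim G(y)$.
\end{lemma}
\begin{proof}
(i) Put $\delta:=1-W$ and $m:=n\wedge(1/\delta)$. Then $1-\delta
j\leq W^j\leq1$ and $\log m\leq H_{\lfloor m\rfloor}\leq1+\log m$.
So the terms of $\sum_{j=1}^nW^j/j$ with $j\leq m$ add up to $\log
m$ with an error of at most $1$. The other terms have $j>1/\delta$
and contribute at most $\delta\sum_{j\geq1}W^j\leq1$. The integral
$\int_1^ns^{-1}e^{-\delta s}\dd s$ is split at $m$ in the same way,
using $1-\delta s\leq e^{-\delta s}\leq1$. Take expectations and
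note that $\me\log m=\me(\eta\wedge\log n)=\int_0^{\log n}G(x)\,\dd
x$.

(ii) For $\varepsilon\in(0,1)$, the inequalities $1-n\delta\leq
W^n\leq e^{-n\delta}$ give
$$(1-n^{-\varepsilon})G((1+\varepsilon)\log n)\leq h_n\leq\psi(n)\leq
G((1-\varepsilon)\log n)+\exp(-n^\varepsilon).$$
Divide by $G(\log n)$, let $n\to\infty$, and then let
$\varepsilon\downarrow0$. The assertion about $g$ follows because
$|y-\log j|\leq1$ for $y\in[H_{j-1},H_j)$.
\end{proof}

\end{document}
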